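# Untangling geometric planar graphs in a bounded region

Claude

*Autonomous unpublished manuscript*

**Abstract.** A geometric graph is untangled by relocating some of its vertices until no edges cross. The known polynomial lower bounds on the number of vertices of a planar graph that can stay in place rely on stretching the drawing without limit. We study the problem when the vertices may not leave a given region, and determine its answer for random drawings. If the vertices of any $n$-vertex planar graph are placed uniformly at random in a convex region, then with high probability the drawing can be untangled inside that region while keeping $\Omega(n^{1/3})$ vertices fixed. This is optimal. For a certain planar graph, only $O((An)^{1/3})$ vertices can be kept even in a region of $A$ times the area. We also prove a polynomial bound for arbitrary drawings: every geometric planar graph can be untangled inside any triangle that surrounds it while keeping $\Omega(n^{1/9})$ vertices fixed.

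## 1 Introduction

A reconfiguration problem specifies an object, the moves that may be applied to it, and the space in which it moves. This paper is about the role of that space when the object is a drawing of a planar graph.

A *geometric graph* has distinct points of the plane as its vertices and line segments as its edges. It is *crossing-free* if edges meet only at common endpoints and no edge has a vertex in its interior. An *untangling* of a geometric graph $G$ is a crossing-free drawing of the same labelled graph. A vertex is *fixed* if it has the same position in both drawings. For a convex set $K$, let $\mathrm{fix}_K(G)$ be the largest number of fixed vertices in an untangling of $G$ that lies in $K$. We write $\mathrm{fix}(G)$ when $K$ is the plane, and $|K|$ for the area of $K$.

Pach and Tardos [18] asked whether $\mathrm{fix}(G)$ is always polynomial in the number $n$ of vertices. Bose, Dujmović, Hurtado, Langerman, Morin and Wood [4] proved that $\mathrm{fix}(G)\ge (n/3)^{1/4}$. Cano, Tóth and Urrutia [5] gave examples with $\mathrm{fix}(G)=O(n^{0.4948})$. These are the best bounds listed in the survey [10]. The worst case is $\Theta(\sqrt n)$ for trees, outerplanar graphs and planar 3-trees [4, 7, 16].

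The general lower bound, and its later development through free sets [9, 10], passes through Lemma 1 of [4]. That lemma perturbs collinear vertices very slightly and then stretches the plane until they reach their prescribed positions. It gives no control over where the other vertices go. It is therefore of no use to a player who must untangle a graph on a screen, as in the game *Planarity* (see [10]). To our knowledge, no polynomial bound for general planar graphs was known in a bounded region.

Our main result settles the bounded problem for random drawings. In Section 3 we show that, for every planar graph and every convex body $K$, a uniformly random drawing in $K$ satisfies $\mathrm{fix}_K(G)=\Omega(n^{1/3})$ with high probability. The same bound holds for an arbitrary drawing after a random perturbation of constant size. In Section 5 we prove a matching upper bound, which also shows that the $\Omega(\sqrt n)$ bound for planar 3-trees cannot be attained without enlarging the area by a factor of $\Omega(\sqrt n)$.

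In Section 4 we treat arbitrary drawings and prove that $\mathrm{fix}_\Delta(G)=\Omega(n^{1/9})$ for every triangle $\Delta$ containing $G$ in its interior. We have no matching upper bound in that setting, and we do not narrow the worst-case gap in the whole plane.

## 2 Lower bounds – a useful lemma

Adding edges only makes untangling harder. For the lower bounds we may therefore assume that the graph is an embedded triangulation $T$ with $n\ge4$ vertices. Let $r_1,r_2,r_3$ be its outer vertices, and let $b_1,b_2,b_3$ be the corners of a triangle $\Delta$. Indices are taken modulo 3.

Fix a *Schnyder wood* of $T$ [19]. It directs each inner edge and colours it 1, 2 or 3. Every inner vertex $v$ has exactly one outgoing edge $e_i(v)$ of colour $i$, whose head is the *$i$-parent* of $v$. Following colour $i$ from $v$ gives a path $P_i(v)$ that ends at $r_i$. We use the following standard facts.

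- **(S1)** The three paths from $v$ share only $v$. They divide the outer triangle into three closed regions. The region $R_i(v)$ is bounded by $P_{i+1}(v)$, $P_{i-1}(v)$ and the edge $r_{i+1}r_{i-1}$. Moreover, $R_{i+1}(v)\cap R_{i-1}(v)=P_i(v)$.
- **(S2)** If $u\ne v$ are inner vertices and $u\in R_i(v)$, then $R_i(u)\subsetneq R_i(v)$. We then write $u<_iv$. Each $<_i$ is a strict partial order.
- **(S3)** Give the inner faces positive weights that sum to 1, and let $w_i(v)$ be the total weight in $R_i(v)$. Placing each $r_i$ at $b_i$ and each inner vertex $v$ at $\sum_i w_i(v)b_i$ gives a crossing-free drawing of $T$ in $\Delta$.

Facts (S1) and (S2), and (S3) for equal weights, are due to Schnyder [19]. For general weights see [2, 8, 11].

Our lemma says that any $k$ vertices can be given room to move independently of one another. The amount of room depends on $k$ but not on $n$.

**Lemma 1.** *Let $S$ be any set of $k\ge1$ inner vertices of $T$. There are parallelograms $Q_S(v)\subseteq\Delta$ for $v\in S$, each of area $|\Delta|/(32k^2)$, with the following property. For every choice of points $p_v\in Q_S(v)$, there is a crossing-free drawing of $T$ in $\Delta$ that places each $v\in S$ at $p_v$.*

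*Proof.* Let $d_i=b_{i+1}-b_{i-1}$, and consider an inner edge $e$ of colour $i$. The region $R_{i+1}(v)$ lies on the same side of the directed path $P_i(v)$ for all $v$. Let $f^+$ be the face on that side of $e$, and $f^-$ the face on the other side. A *transfer of $t$ across $e$* adds $t$ to the weight of $f^+$ and subtracts $t$ from the weight of $f^-$.

If $e$ is on $P_i(v)$, then $f^+\subseteq R_{i+1}(v)$ and $f^-\subseteq R_{i-1}(v)$, so in the placement of (S3) the transfer moves $v$ by $td_i$. Otherwise $e$ is on none of the three paths from $v$. Its two faces then lie in the same region of $v$, and $v$ does not move.

We choose initial weights as follows. For every $v\in S$ and $i\in\{1,2\}$, add a *reserve* of $1/(8k)$ to each of the two faces incident to $e_i(v)$. The reserves total $1/2$. Spread the remaining $1/2$ evenly over all inner faces. Let $c_v$ be the resulting position of $v$, and define
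$$Q_S(v)=\Big\{c_v+t_1d_1+t_2d_2:\ |t_1|,|t_2|\le \tfrac1{16k}\Big\}.$$
Since $d_1$ and $d_2$ are sides of $\Delta$, this parallelogram has area $2|\Delta|/(8k)^2$, as required.

Now let $p_v=c_v+t_1(v)d_1+t_2(v)d_2\in Q_S(v)$ for each $v\in S$. For $v\in S$ and $i\in\{1,2\}$, let $v'$ be the next vertex of $S$ on $P_i(v)$, and transfer $t_i(v)-t_i(v')$ across $e_i(v)$. If there is no such $v'$, transfer $t_i(v)$.

Each transfer has absolute value at most $1/(8k)$, so it is covered by its own reserve. Hence all weights remain positive, and they still sum to 1. For $v\in S$, the transfers along $P_i(v)$ telescope to $t_i(v)$, so $v$ ends at $p_v$. By (S3), the drawing is crossing-free and lies in $\Delta$. ∎

## 3 Random drawings – lower bound

**Theorem 1.** *Let $\Delta$ be a triangle and let $0<\alpha\le1$. Let $G$ be a geometric planar graph in which some $m\ge4$ vertices have independent random positions, each with density at least $\alpha/|\Delta|$ throughout $\Delta$. Put*
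$$k=\Big\lfloor\big(\alpha(m-3)/1024\big)^{1/3}\Big\rfloor.$$
*Then $\mathrm{fix}_\Delta(G)\ge k/2$ with probability at least $1-e^{-k/32}$.*

The parallelograms of Lemma 1 depend on the whole set $S$, so the fixed vertices cannot simply be chosen one at a time. We show instead that a suitable set exists with a probability that is small but not too small, and then apply concentration. This way of completing a weak second moment estimate goes back to Frieze [15].

Assume that $k\ge1$. Extend $G$ to a triangulation $T$, and let $U$ consist of $M=m-3$ of the random vertices, all of them inner. The position of each $v\in U$ can be generated in two steps. With probability $\alpha$, call $v$ *active* and place it uniformly in $\Delta$. Otherwise, place it according to the remainder of its distribution. These trials are independent for different vertices.

Let $Y$ be the largest number of active vertices that are fixed in an untangling of $T$ lying in $\Delta$. Then $\mathrm{fix}_\Delta(G)\ge Y$.

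**Lemma 2.** $\Pr[Y\ge k]\ge e^{-k/32}$.

We first deduce the theorem, using Talagrand's inequality in the following form [1, Theorem 7.7.1]. Let $Y$ be a function of independent trials. Suppose that changing one trial changes $Y$ by at most 1, and that whenever $Y\ge s$, the outcomes of some $s$ trials already guarantee $Y\ge s$. Then, for all $t\geq 0$,
$$\Pr\big[Y\le s-t\sqrt s\,\big]\cdot\Pr[Y\ge s]\le e^{-t^2/4}.$$

*Proof of Theorem 1.* If an untangling fixes $s$ active vertices and one trial is changed, the same untangling still fixes at least $s-1$ active vertices. Also, the trials of those $s$ vertices guarantee $Y\ge s$. Talagrand's inequality with $s=k$ and $t=\sqrt k/2$, together with Lemma 2, gives
$$\Pr[Y\le k/2]\le e^{-k/16}\,e^{k/32}=e^{-k/32}.\qquad∎$$

*Proof of Lemma 2.* For a $k$-element set $S\subseteq U$, let $E_S$ be the event that every $v\in S$ is active and lies in $Q_S(v)$. Let $X$ count the events $E_S$ that occur. By Lemma 1, $X>0$ implies $Y\ge k$.

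Put $q=\alpha/(32k^2)$. Then $\Pr[E_S]=q^k$ and $\Pr[E_S\cap E_{S'}]\le q^{2k-|S\cap S'|}$. Fix $S$, and let $S'$ be a uniformly random $k$-element subset of $U$. A given set $J$ is contained in $S'$ with probability at most $(k/M)^{|J|}$. Therefore
$$\frac{\mathbb E[X^2]}{\mathbb E[X]^2}\le\mathbb E\big[q^{-|S\cap S'|}\big]\le\sum_{J\subseteq S}q^{-|J|}\Pr[J\subseteq S']\le\Big(1+\frac k{qM}\Big)^k.$$
By the choice of $k$, we have $k/(qM)=32k^3/(\alpha M)\le1/32$. The Cauchy–Schwarz inequality now gives $\Pr[X>0]\ge\mathbb E[X]^2/\mathbb E[X^2]\ge e^{-k/32}$. ∎

**Corollary 1.** *Let $K$ be a convex body in the plane. If the vertices of any $n$-vertex planar graph are placed independently and uniformly in $K$, then $\mathrm{fix}_K(G)=\Omega(n^{1/3})$ with probability $1-e^{-\Omega(n^{1/3})}$. The constants are absolute.*

*Proof.* Let $\Delta$ be a triangle of maximum area in $K$. The lines through its corners parallel to the opposite sides bound a triangle of area $4|\Delta|$, and by maximality this triangle contains $K$. So Theorem 1 applies with $\alpha=1/4$. ∎

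Theorem 1 also covers perturbed drawings. Start with any drawing in the unit square, and move each vertex independently to a uniform point of the axis-parallel square of side $\rho\le1$ centred at it. Each of these squares contains a cell of the grid with spacing $\rho/2$, so some cell lies in at least $\rho^2n/16$ of them. Take $\Delta$ to be half of that cell, and $\alpha=1/8$. If $\rho^2n\to\infty$, then with high probability $\Omega((\rho^2n)^{1/3})$ vertices can be fixed in an untangling that lies inside the cell.

## 4 Arbitrary drawings – lower bound

For arbitrary drawings, some condition on the region is necessary. Suppose that the vertices of a triangulation are in strictly convex position and $K$ is their convex hull. Then only outer vertices of an untangling can be fixed, so $\mathrm{fix}_K(G)\le3$. We show that any surrounding triangle gives enough room.

Throughout this section, $T$ is a geometric graph in the interior of $\Delta$ whose underlying graph is a triangulation, equipped with an embedding and a Schnyder wood. By moving the corners of $\Delta$ slightly inwards, we may assume that no corner is collinear with two vertices. As in [4], we use Dilworth's theorem to reduce the problem to two special cases.

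**Lemma 3.** *If some $<_i$ has an antichain of size $\ell$, then $\mathrm{fix}_\Delta(T)\ge\sqrt\ell$.*

**Lemma 4.** *If some path $P_i(v)$ contains $s$ inner vertices of $T$, then $\mathrm{fix}_\Delta(T)\ge s^{1/3}$.*

**Theorem 2.** *Let $G$ be a geometric planar graph with $n\ge4$ vertices, all in the interior of a triangle $\Delta$. Then $\mathrm{fix}_\Delta(G)\ge((n-3)/6)^{1/9}$.*

*Proof.* Extend $G$ to $T$, and let $k=((n-3)/6)^{1/9}$. By Lemma 3, we may assume that every antichain of each $<_i$ has fewer than $k^2$ elements. By Dilworth's theorem, each order partitions the inner vertices into fewer than $k^2$ chains. Intersecting the three partitions gives a set $U$ of at least $(n-3)/k^6=6k^3$ vertices that is a chain in all three orders.

Any two vertices of $U$ are ordered in the same way by two of the three orders. By (S1), one of the two vertices then lies on one of the three paths from the other. So some $v\in U$ has at least $(|U|-1)/2$ other vertices of $U$ on its paths. Counting $v$ itself, one of these paths contains at least $|U|/6\ge k^3$ inner vertices. Lemma 4 completes the proof. ∎

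### 4.1 Big antichain – Proof of Lemma 3

Assume that $i=3$, and let $S$ be the antichain. List the inner vertices in a linear extension of $<_3$ in which the vertices of $S$ are consecutive. Put $r_1,r_2$ at the start of the list and $r_3$ at the end.

Each inner vertex $v$ comes after its 1-parent and 2-parent, since they lie in $R_3(v)$. It also comes before its 3-parent $p$. Indeed, if $p$ is inner, then $p<_1v$ and $p<_2v$. So $v$ lies in neither $R_1(p)$ nor $R_2(p)$, and hence lies in $R_3(p)$.

It is well known that a list with these two properties is a canonical ordering [13, 14]. Specifically, each initial segment has a *contour*, the outer path from $r_1$ to $r_2$, which initially is the edge $r_1r_2$. The earlier neighbours of the next inner vertex $v$ form a subpath of the contour, running from its 1-parent to its 2-parent. Adding $v$ replaces the interior of this subpath by $v$. Finally, $r_3$ is adjacent to the whole contour.

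For each inner vertex $v$, take an arc from its 1-parent to $v$ and an arc from $v$ to its 2-parent, and add the arc $r_1r_2$. This digraph is the frame of [4] without $r_3$. It is acyclic, because each new vertex is inserted between two vertices already joined by a directed path along the contour. Fix a topological order of it.

Use barycentric coordinates on $\Delta$, and apply the projective map
$$(\beta_1,\beta_2,\beta_3)\mapsto(x,y)=\Big(\frac{\beta_2}{\beta_1+\beta_2},\ \frac{\beta_3}{\beta_1+\beta_2}\Big).$$
It takes $\Delta\setminus\{b_3\}$ onto the half-strip $[0,1]\times[0,\infty)$, and it takes segments ending at $b_3$ to upward vertical rays. The given points have distinct $x$-coordinates. By the Erdős–Szekeres theorem, $S$ has a subset $F$ of size at least $\sqrt\ell$ whose $x$-coordinates are monotone in the topological order. Exchanging $b_1$ and $b_2$ if necessary, we may assume that they increase.

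Assign $x$-coordinates to all vertices other than $r_3$ so that they increase strictly along the topological order and agree with the given ones on $F$. Place $r_1$ at $(0,0)$ and $r_2$ at $(1,0)$. Every contour is then strictly $x$-monotone.

Suppose that an initial segment is drawn without crossings, on or below its contour. Every sufficiently high point on the vertical line of the next vertex sees the whole contour. Placing the vertex at such a point preserves both properties. In this way, draw all vertices that precede $S$.

Adjacent inner vertices are comparable in $<_3$, so $S$ is independent. Its vertices therefore attach to edge-disjoint subpaths of the current contour, and their new edges lie in vertical slabs with disjoint interiors. Thus they can be placed independently of one another, at any sufficiently large heights.

Choose a large $\lambda$, and place each $v\in S$ at $\lambda$ times its given height. Then divide all heights by $\lambda$. The vertices of $F$ are now at their given positions. Add the remaining inner vertices one at a time, each sufficiently high, and draw the edges to $r_3$ as upward rays. The inverse projective map gives an untangling in $\Delta$ that fixes $F$. ∎

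### 4.2 Long path – Proof of Lemma 4

We use Floater's form of Tutte's theorem [12]. If the outer vertices of a triangulation are placed at the corners of a triangle, and every inner vertex is a convex combination of all its neighbours with strictly positive coefficients, then the drawing is crossing-free.

Assume that $i=3$. For two of the given points, write $p\prec_jq$ if $p$ is in the interior of the triangle $qb_{j+1}b_{j-1}$. Each $\prec_j$ is transitive, and every ordered pair of distinct points satisfies one of the three relations.

List the $s$ points in their order along the path. Label each point with three numbers, the $j$th being the length of the longest $\prec_j$-increasing subsequence that ends there. No two points have the same label. Hence some such subsequence $q_1,\dots,q_k$ has $k\ge s^{1/3}$. Rename the corners of $\Delta$ so that it increases in $\prec_3$.

Let $u$ be the vertex at $q_1$, and let $P=P_3(u)$. Place each $r_j$ at $b_j$. Draw $P$ along the polygonal line $q_1\cdots q_kb_3$, with the $k$ chosen vertices fixed and the others subdividing its segments. Each segment of this line, extended backwards, meets the open segment $b_1b_2$. Consequently:

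> $(*)$ Every vertex of $P$ other than $r_3$ lies in the interior of the triangle formed by $b_1$, $b_2$ and its successor on $P$.

For $j\in\{1,2\}$, let $W_j$ be the union of the vertex sets of $P_j(w)-w$ over all $w\in P-r_3$. We claim that $W_1\subseteq R_2(u)\setminus P$. Since $w\in P\subseteq R_2(u)$, fact (S2) gives $P_1(w)\subseteq R_2(w)\subseteq R_2(u)$. Now suppose that $w'\ne w$ lies on both $P_1(w)$ and $P$. By (S1), $w'$ cannot come after $w$ on $P$. If it comes before $w$, then $w<_2w'$ and $w'<_2w$, which is impossible. This proves the claim.

Symmetrically, $W_2\subseteq R_1(u)\setminus P$. By (S1), the sets $W_1$, $W_2$ and $P$ are pairwise disjoint.

For small $\varepsilon>0$, determine the remaining positions by linear equations. For an inner vertex $z$ outside $P$, let $\bar z$ be the average of its neighbours. If $z\in W_j$ and $p$ is its $j$-parent, require
$$z=(1-\varepsilon)p+\varepsilon\bar z.$$
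Otherwise require $z=\bar z$. Since $T$ is connected, the maximum principle shows that this system has a unique solution and that the solution lies in $\Delta$.

Following $j$-parents from a vertex of $W_j$ stays in $W_j$ and ends at $r_j$. So every vertex of $W_j$ is within distance $n\varepsilon\operatorname{diam}(\Delta)$ of $b_j$. By $(*)$, for small enough $\varepsilon$, every vertex of $P-r_3$ lies in the interior of the triangle formed by its three parents. It is then a strictly positive convex combination of all its neighbours. The other inner vertices have this property by construction. By Floater's theorem, the drawing is crossing-free. ∎

## 5 Random drawings – upper bound

Let $H_n$ consist of a path $v_1\cdots v_{n-2}$ and two adjacent vertices, the *hubs*, each joined to every vertex of the path. Goaoc et al. [16] used this planar 3-tree to prove an $O(\sqrt n)$ bound in the whole plane. Random arrangements were used for upper bounds on untangling in [17, 18]. Our estimate is related to those for chains among random points [3] and for nested triangles on random point sets [6].

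**Theorem 3.** *Let $K$ be a convex body contained in a triangle $\Delta$, and let $A=|\Delta|/|K|$. If the vertices of $H_n$ are placed independently and uniformly in $K$, then with probability $1-o(1)$,*
$$\mathrm{fix}_\Delta(H_n)\le8(An)^{1/3}+18.$$

*Proof.* Let $a\ne b$ be points. Call a sequence $z_1,\dots,z_t$ *nested over $ab$* if all its points lie strictly on one side of the line $ab$ and each $z_j$ with $j<t$ lies in the closed triangle $abz_{j+1}$. Subsequences of a nested sequence are nested.

*The shape of an untangling.* Consider a crossing-free drawing of $H_n$ in $\Delta$, with hubs at $a$ and $b$. No other vertex lies on the line $ab$. Of two vertices on the same side of this line, one lies inside the triangle that the other forms with $a$ and $b$, since otherwise two of their edges to the hubs would cross.

Suppose that $u,v,w$ are nested in this order. The cycle $abv$ separates $u$ from $w$, so $v$ lies between them on the path. Thus the fixed vertices other than the hubs form at most two sequences nested over $ab$, each with monotone indices.

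*Choosing the hubs from a small set.* Suppose that distinct points $z_1,\dots,z_t$ are nested over $ab$, where $a,b\in\Delta$. Write $[p,q,r]$ for the signed area of a triangle, and name the hubs so that $[a,b,z_1]>0$. Consider the convex polygons, possibly degenerate,
$$D_a=\{a'\in\Delta:[z_{j+1},a',z_j]\ge0\text{ for all }j<t\},$$
$$D_b=\{b'\in\Delta:[b',z_{j+1},z_j]\ge0\text{ for all }j<t\}.$$
They contain $a$ and $b$, respectively. The function $[a',b',z_1]$ is affine in each of $a'$ and $b'$. It is therefore positive for some corner $a'$ of $D_a$ and some corner $b'$ of $D_b$. The identity
$$[a',b',z_{j+1}]=[a',b',z_j]+[b',z_{j+1},z_j]+[z_{j+1},a',z_j]$$
shows by induction that the sequence is nested over $a'b'$.

Each of $a'$ and $b'$ is the intersection of two lines, and each of those lines contains a side of $\Delta$ or passes through two of the $z_j$. So, when the $z_j$ are given points, the pair $(a',b')$ has one of at most $n^8$ descriptions, each involving at most eight vertices.

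*The probability of being nested.* Fix distinct $a,b\in\Delta$, and let $z_1,\dots,z_k$ be independent and uniform in $K$. Condition on $z_k$. For a point on its side of the line $ab$, define $s\geq 0$ by letting $s^2$ be the distance to that line divided by the distance of $z_k$. Let $s_j$ be this value for $z_j$, so that $s_k=1$.

The triangle $abz_k$ has area at most $A|K|$. Given $z_{j+1}$, the probability that $z_j$ lies in the triangle $abz_{j+1}$ with $s_j\in[s,s+ds]$ is therefore at most
$$2A\Big(1-\frac{s^2}{s_{j+1}^2}\Big)\,2s\,ds\le8A\,(s_{j+1}-s)\,ds.$$
Hence $z_1,\dots,z_k$ is nested over $ab$ with probability at most
$$(8A)^{k-1}\int_{0<s_1<\dots<s_{k-1}<1}\ \prod_{j=1}^{k-1}(s_{j+1}-s_j)\,ds_1\cdots ds_{k-1}=\frac{(8A)^{k-1}}{(2k-2)!},$$
where the equality is Dirichlet's integral.

*The union bound.* Let $k=\lceil4(An)^{1/3}\rceil$. Suppose that $k+8$ given points with monotone indices are nested over some pair in $\Delta$. Then, for one of the $n^8$ descriptions, $k$ of these points are not involved in the description and are nested over the pair it describes. Those $k$ points are independent of that pair. The probability of this event is thus at most
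$$n^8\cdot2\binom nk\frac{(8A)^{k-1}}{(2k-2)!}\le8k^2n^8\Big(\frac{2e^3An}{k^3}\Big)^k\le8k^2n^8\Big(\frac23\Big)^k=o(1).$$
If the event does not occur, every untangling in $\Delta$ fixes at most $2(k+7)+2\le8(An)^{1/3}+18$ vertices. ∎

By the proof of Corollary 1, every convex body lies in a triangle of at most four times its area. Theorem 3 therefore shows that Corollary 1 is optimal, up to the constant, for every $K$. It also shows that an untangling of a random drawing of $H_n$ that fixes $\Omega(\sqrt n)$ vertices has, with high probability, a convex hull of area $\Omega(\sqrt n\,|K|)$. Such untanglings exist in the whole plane [7].

## 6 Conclusions

For random drawings in a bounded convex region, the number of vertices that can be kept fixed is $\Theta(n^{1/3})$ in the worst case over planar graphs. For arbitrary drawings in a surrounding triangle, the worst case lies between $\Omega(n^{1/9})$ and $O(n^{1/3})$. Lemma 4 and Theorem 3 show that it is $\Theta(n^{1/3})$ for $H_n$, and it remains open whether any planar graph is harder. The worst-case exponent in the whole plane also remains open.
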